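\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
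\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A sharp product formula for Galois closures]{A sharp product formula for Galois closures and Hermitian representations of Jordan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Satriano proved base change and product formulas for Galois closures of associative algebras, and asked whether their theory extends to Jordan algebras. We attach a Hermitian representation to any Jordan pair with a determinant, over any commutative ring. We show that it commutes with base change, and we determine exactly when it satisfies a product formula. For finitely generated associative algebras, we deduce that the product formula for Galois closures holds if and only if there are no homomorphisms or extensions between the factors. As an application, we obtain fourteen further Vinberg representations. We also show that the Galois closure itself has no extension to Jordan or alternative algebras with the expected properties.
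\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the representations used in arithmetic invariant theory are spaces of arrays that are Hermitian with respect to an algebra; see \cite{Bh,BH}. Ho and Satriano \cite{HS} constructed these spaces uniformly, by extending the Galois closure of Bhargava and Satriano \cite{BS} to non-commutative rings. Their main theorems say that the construction commutes with base change and converts products of algebras into tensor products. In this paper, we find the exact hypothesis under which such a product formula holds, and we prove it in a setting that includes non-associative algebras.

Let $R$ be a commutative ring and $A$ an associative unital $R$-algebra. Following Chenevier \cite{Ch}, a \emph{determinant} of degree $n\geq1$ on $A$ is a multiplicative polynomial law $D\colon A\to R$ that is homogeneous of degree $n$ and has $D(1)=1$. The \emph{Galois closure} $G(A,D)$ is the quotient of $A^{\otimes n}$ by the left ideal generated by the coefficients of the law $a\mapsto a^{\otimes n}-D(a)$. The degree $n$ algebras of \cite{HS} are free of finite rank and come with an embedding $\iota$ into a matrix algebra. Their Galois closure is $G(A,\det\circ\,\iota)$. We write $\CH(D)$ for the two-sided ideal of $A$ generated by the Cayley--Hamilton relations of $D$.

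If $D=D_1\cdots D_k$, where $D_i$ has degree $n_i$, there is a natural map of $(A^{\otimes n}*S_n)$-modules
\[
\Phi\colon G(A,D)\longrightarrow\Ind_{S_{n_1}\times\cdots\times S_{n_k}}^{S_n}\bigl(G(A,D_1)\otimes\cdots\otimes G(A,D_k)\bigr).
\]
The product formula of \cite{HS} states that $\Phi$ is an isomorphism when $A=\prod A_i$ is a product of degree $n_i$ algebras and $D_i$ comes from $A_i$. We prove the following as Theorem \ref{thm:galois}.

\begin{introtheorem}[Product formula for Galois closures]
The map $\Phi$ is an isomorphism whenever $A/\CH(D)\to\prod_iA/\CH(D_i)$ is bijective. If $A$ is a finitely generated $R$-algebra, this condition is also necessary, and it is equivalent to the following: for each map from $R$ to an algebraically closed field $K$, the semisimple $A_K$-modules $M_i$ with determinants $D_i$ satisfy
\[
\Hom_{A_K}(M_i,M_j)=\Ext^1_{A_K}(M_i,M_j)=0\qquad(i\neq j).
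\]
\end{introtheorem}

The sufficiency is a special case of a theorem with no associativity hypothesis. In Section \ref{sec:jordan}, we define determinants $\delta$ on a Jordan pair $V$ and attach to each a graded module $\W(V,\delta)$, its \emph{Hermitian representation}. No finiteness, flatness, or restriction on the characteristic is imposed.

\begin{introtheorem}[Base change and product formula for Jordan pairs]
The formation of $\W(V,\delta)$ commutes with arbitrary base change. If $\delta=\delta_1\cdots\delta_k$, then the natural map
\[
\W(V,\delta)\longrightarrow\W(V,\delta_1)\otimes\cdots\otimes\W(V,\delta_k)
\]
is an isomorphism if and only if it is an isomorphism in degree one. In particular,
\[
\W(V_1\times\cdots\times V_k,\delta_1\cdots\delta_k)\simeq\W(V_1,\delta_1)\otimes\cdots\otimes\W(V_k,\delta_k).
\]
\end{introtheorem}

For the Jordan pair of columns and rows of length $m-1$ over $A$, we show in Section \ref{sec:assoc} that $\W$ has $G(A,D)$ as a weight space when $m\geq n$. It equals the Hermitian representation $\HH_{A,m}$ of \cite{HS} when $n!$ is invertible in $R$. Over general rings the two differ, and the product formula stated for $\HH_{A,m}$ in \cite{HS} can fail (Example \ref{ex:failure}), while the one for $\W$ always holds.

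Ho and Satriano \cite[\S4.4]{HS} ask whether Galois closures extend to cubic Jordan algebras or other non-associative algebras, and whether further Vinberg representations arise in this way. We answer both questions in Sections \ref{sec:examples} and \ref{sec:nogo}.

\begin{introtheorem}[Non-associative algebras]
For every cubic Jordan algebra $J$ over $R$, the Hermitian representation is the Freudenthal module $R\oplus J\oplus J\oplus R$. Of the $28$ nontrivial Vinberg gradings of exceptional type with $\mathfrak g_0$ semisimple, exactly $24$ give Hermitian representations of Jordan pairs. On the other hand, the Galois closure has no extension, as a quotient of the tensor power, to Jordan algebras or to alternative algebras that commutes with base change, satisfies the product formula, and contains a copy of the original algebra in the quadratic case.
\end{introtheorem}

Our construction draws on earlier work. For commutative $A$, the module in Theorem \ref{thm:compare} is Ferrand's norm \cite{Fe} of $A^m$; Biesel \cite{Bi} describes Galois closures in these terms. In characteristic zero, $\W$ is a local Weyl module. Such modules for commutative algebras, including their tensor product property at distinct points, are treated in \cite{FL,CFK}. Weyl modules for root-graded Lie algebras and for unital Jordan algebras in characteristic zero are due to Manning--Neher--Salmasian \cite{MNS} and Lau--Mathieu \cite{LM}, and our series $\Psi$ is a form of the Garland identity used in \cite{LM}. Faulkner \cite{Fa} studied divided power representations of Jordan pairs, and the relation between extensions and Cayley--Hamilton quotients goes back to Bella\"iche--Chenevier \cite{BC}. The main new ingredient here is Proposition \ref{prop:divided}, which controls the divided powers of the Cayley--Hamilton relations in every characteristic.

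\section{Hermitian representations of Jordan pairs}\label{sec:jordan}

\subsection{Polynomial laws and Jordan pairs}
Throughout, $S$ denotes a commutative $R$-algebra and $M_S=M\otimes_RS$. We use the language of Roby \cite{Rob}. A \emph{polynomial law} $f\colon M\to N$ is a family of maps $M_S\to N_S$, natural in $S$. Its \emph{coefficients} are the coefficients of the polynomials $f(\sum t_ix_i)\in N[t_1,\ldots,t_r]$ with $x_i\in M$. They span the smallest submodule $N'$ such that $f$ vanishes in $N/N'$, and the formation of $N/N'$ commutes with base change.

Let $\Gamma(M)=\bigoplus_j\Gamma^j(M)$ be the divided power algebra. The law $\gamma^j\colon M\to\Gamma^j(M)$ is universal among homogeneous laws of degree $j$. The formal sum $\exp(x)=\sum_j\gamma^j(x)$ satisfies $\exp(x+z)=\exp(x)\exp(z)$. The functor $\Gamma$ commutes with base change and takes direct sums to tensor products. Moreover, $\Gamma(M/M')$ is the quotient of $\Gamma(M)$ by the ideal generated by the $\gamma^j(z)$ with $z\in M'$ and $j\geq1$.

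Let $V=(V^+,V^-)$ be a Jordan pair over $R$, with quadratic operators $Q_x$ and Bergman operators $B(x,y)$; see \cite{Lo1}. The letters $x,z$ denote elements of $V^+_S$, and $y,w$ elements of $V^-_S$. The powers and the quasi-inverse are
\[
x^{(1,y)}=x,\qquad x^{(j+1,y)}=Q_xy^{(j,x)},\qquad x^y=\sum_{j\geq1}x^{(j,y)},
\]
and likewise with the signs exchanged. We regard $x^y$ and $B(x,y)^{-1}$ as formal sums of homogeneous laws. An identity between such sums is an identity in each multidegree, so it can be checked after multiplying the variables by nilpotent scalars. We use the following standard facts \cite[\S3]{Lo1}, and their versions with the signs exchanged.
\begin{enumerate}
\item[(J1)] $x^{y+w}=(x^y)^w$ and $(z+x)^y=z^y+B(z,y)^{-1}x^{(y^z)}$.
\item[(J2)] $(B(z,y)^{-1},B(y,z))$ is an automorphism of $V$.
\item[(J3)] Give $(S[\theta],S[\theta])$ the Jordan pair structure $Q_fg=\theta f^2g$, so that $f^g=f/(1-\theta fg)$. For any $x,y$, the maps $\theta^j\mapsto x^{(j+1,y)}$ and $\theta^j\mapsto y^{(j+1,x)}$ form a homomorphism to $V_S$.
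\end{enumerate}
The last of these is power-associativity of the homotopes of $V$. For a law or formal sum $f(x,y)$, we write $f_{[j]}$ for its part of degree $j$ in $x$.

\subsection{Determinants and Hermitian representations}

\begin{definition}
A \emph{determinant of degree $n\geq0$} on $V$ is a polynomial law $\delta=\sum_{j=0}^n\delta_{[j]}\colon V^+\times V^-\to R$ with the following properties. The part $\delta_{[j]}$ has bidegree $(j,j)$, we have $\delta_{[0]}=1$, the coefficients of $\delta_{[n]}$ generate the unit ideal, and
\begin{equation}\label{eq:cocycle}
\delta(x,y+w)=\delta(x,y)\,\delta(x^y,w),\qquad\delta(z+x,y)=\delta(z,y)\,\delta(x,y^z).
\end{equation}
\end{definition}

The model is the generic norm of \cite[\S16]{Lo1}, such as $\det(1-yx)$ for rectangular matrices. The condition on $\delta_{[n]}$ says that some polynomial $\delta_{[n]}(\sum t_ix_i,\sum s_jy_j)$ is primitive. Inverting this polynomial gives a faithfully flat $R$-algebra over which $\delta_{[n]}$ takes a unit value. By Gauss's lemma, a product of determinants is a determinant, and the degrees add.

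\begin{lemma}\label{l:invariance}
The automorphisms in \emph{(J2)} preserve $\delta$.
\end{lemma}
\begin{proof}
Put $x'=x^{(y^z)}$, $w'=w^{(z^y)}$, and $c=\delta(z,y)\delta(x,y^z)\delta(z^y,w)$. By \eqref{eq:cocycle} and (J1),
\begin{align*}
\delta(z+x,y+w)&=\delta(z+x,y)\,\delta(z^y+B(z,y)^{-1}x',w)=c\,\delta(B(z,y)^{-1}x',w'),\\
\delta(z+x,y+w)&=\delta(z,y+w)\,\delta(x,y^z+B(y,z)^{-1}w')=c\,\delta(x',B(y,z)^{-1}w').
\end{align*}
The series $c$ is invertible, and the substitution $(x,w)\mapsto(x',w')$ is invertible by (J1). The lemma follows.
\end{proof}

\begin{definition}
Let $\Psi(x,y)=\delta(x,y)\exp(x^y)$. The \emph{Hermitian representation} $\W=\W(V,\delta)$ is the quotient of $\Gamma(V^+)$ by the ideal $I$ generated by the coefficients of the laws $\Psi_{[j]}$ with $j>n$.
\end{definition}

The part of $\Psi_{[j]}$ of degree $i$ in $y$ takes values in $\Gamma^{j-i}(V^+)$, so $\W=\bigoplus_j\W_j$ is graded. Since $\Psi_{[j]}(x,0)=\gamma^j(x)$, we have $\W_j=0$ for $j>n$. Further, $\W_0=R$ and $\W_1=V^+/C(\delta)$, where $C(\delta)$ is spanned by the coefficients of the \emph{Cayley--Hamilton laws}
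\[
c_j(x,y)=\bigl(\delta(x,y)x^y\bigr)_{[j]}=\sum_{i=0}^n\delta_{[i]}(x,y)\,x^{(j-i,y)}\qquad(j>n).
\]
The next proposition explains in what sense $\W$ is a representation.

\begin{proposition}\label{prop:action}
The additive groups $V_S^+$ and $V_S^-$ act linearly on $\W_S$ by
\[
E(z)\exp(x)=\exp(z+x),\qquad F(y)\exp(x)=\Psi(x,y).
\]
If $H(z,w)\exp(x)=\delta(z,w)\exp(B(z,w)^{-1}x)$, then formally
\begin{equation}\label{eq:commute}
F(w)E(z)=E(z^w)H(z,w)F(w^z).
\end{equation}
\end{proposition}
\begin{proof}
The operator $E(z)$ is multiplication by $\exp(z)$. Define $F(y)$ on $\Gamma(V^+)_S$ by $\gamma^j(x)\mapsto\Psi_{[j]}(x,y)$. The first identities in (J1) and \eqref{eq:cocycle} give $F(w)F(y)=F(y+w)$, and the second ones give \eqref{eq:commute}. Using (J2) and Lemma \ref{l:invariance}, we then compute
\begin{align*}
F(w)\bigl(\exp(z)\Psi(x,y)\bigr)&=\Psi(z,w)\,\delta(x,y+w^z)\exp\bigl(B(z,w)^{-1}x^{y+w^z}\bigr)\\
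&=\Psi(z,w)\,\Psi\bigl(B(z,w)^{-1}x,\,B(w,z)(y+w^z)\bigr).
\end{align*}
Taking parts of degree greater than $n$ in $x$ shows that $F(w)$ preserves the image of $I_S$.
\end{proof}

\subsection{Key properties: base change and the product formula}

\begin{theorem}[Base change]\label{thm:basechange}
There is a natural isomorphism $\W(V,\delta)\otimes_RS\simeq\W(V_S,\delta_S)$ compatible with $E$ and $F$. If $V^+$ is a finite $R$-module, then so is $\W(V,\delta)$.
\end{theorem}
\begin{proof}
Both $\Gamma(V^+)$ and the quotient by the coefficients of a law commute with base change. For the last claim, $\W$ is a quotient of $\bigoplus_{j\leq n}\Gamma^j(V^+)$.
\end{proof}

For the product formula, we need to know that $\W$ is a quotient of $\Gamma(\W_1)$. This is clear over $\QQ$. In general, we reduce to symmetric polynomials by means of the following lemma.

\begin{lemma}\label{l:monogenic}
Fix $x\in V_S^+$ and $y\in V_S^-$, and let $p(\theta)=\sum_i\delta_{[i]}(x,y)\theta^{n-i}$. The pullback of $\delta$ along the homomorphism in \emph{(J3)} is $(f,g)\mapsto\Nm(1-\theta fg)$, where $\Nm$ is the norm of $S[\theta]/(p)$ over $S$.
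\end{lemma}
\begin{proof}
Both laws satisfy \eqref{eq:cocycle}, and they agree when $f$ and $g$ are scalars. Their formal ratio $\epsilon$ therefore satisfies \eqref{eq:cocycle} and equals $1$ on scalars. Let $k\geq1$ and suppose $\epsilon_{[j]}=0$ for $0<j<k$. We show that $\epsilon_{[k]}=0$.

The part of degree $k$ in $f$ of the identity
\begin{equation}\label{eq:eps}
\epsilon(f,g+h)=\epsilon(f,g)\,\epsilon(f^g,h)
\end{equation}
shows that $\epsilon_{[k]}$ is additive in its second variable. By symmetry it is biadditive. It is thus determined by the elements $b_{i,j}=\epsilon_{[k]}(\theta^i,\theta^j)$, and the part of $\epsilon(f^g,h)$ of degree $k$ in $h$ is
\[
\sum_{j\geq0}\epsilon_{[k]}(\theta^jf^{j+1}g^j,h).
\]
When $f,g,h$ are scalar indeterminates, \eqref{eq:eps} gives $\epsilon(f^g,h)=1$, so $b_{j,0}=0$ for all $j$. Symmetrically, $b_{0,j}=0$.

Next, the part of \eqref{eq:eps} of degree $k$ in each of $g$ and $h$ is
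\[
\epsilon_{[k]}(f,g)\epsilon_{[k]}(f,h)+\epsilon_{[k]}(\theta f^2g,h).
\]
This must be symmetric in $g$ and $h$. Taking $f=1$ gives $b_{i+1,j}=b_{j+1,i}$. Symmetrically, $b_{i,j+1}=b_{j,i+1}$. Hence $b_{1,j}=b_{j+1,0}=0$ and $b_{i+2,j}=b_{j+1,i+1}=b_{i,j+2}$. By induction on $i$, all $b_{i,j}$ vanish.
\end{proof}

\begin{proposition}\label{prop:divided}
If $z\in C(\delta)$ and $k\geq1$, then $\gamma^k(z)=0$ in $\W$. Thus $\W$ is a quotient of $\Gamma(V^+/C(\delta))$.
\end{proposition}
\begin{proof}
We first show that $\gamma^k(c_j(x,y))=0$ in $\W_S$ for all $x,y$ and $j>n$. In the notation of Lemma \ref{l:monogenic}, the element $c_j(x,y)$ is the image of $\theta^{j-n-1}p(\theta)$. Identify $\Gamma^k(S[\theta])$ with the ring $\Lambda$ of symmetric polynomials over $S$ in $\theta_1,\ldots,\theta_k$, so that $\gamma^k(f)=\prod_if(\theta_i)$. Let $\rho\colon\Lambda\to\W_S$ be the linear map induced by (J3), and define $r_l\in\Lambda$ by
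\[
\frac{t^np(1/t)}{\prod_i(1-t\theta_i)}=\sum_{l\geq0}r_lt^l.
\]

Let $h$ be a polynomial in $\theta$ over any $S$-algebra, and put $g=1+\lambda h$, where $\lambda$ is an indeterminate subject to $\lambda^{k+1}=0$. Then $g$ is a unit, and Lemma \ref{l:monogenic} gives
\[
\Psi(tg,g^{-1})=t^np(1/t)\exp\Bigl(\frac{tg}{1-t\theta}\Bigr).
\]
The component of this in $\Gamma^k$ is $t^k\gamma^k(g)\sum_lr_lt^l$. Hence $\rho(\gamma^k(g)r_l)=0$ for $l>n-k$, and the coefficient of $\lambda^k$ gives $\rho(\gamma^k(h)r_l)=0$. The coefficients of $\gamma^k$ span $\Lambda$, so $\rho$ kills the ideal $\mathfrak a$ generated by the $r_l$ with $l>n-k$.

Modulo $\mathfrak a$, the polynomial $q(T)=\prod_i(T-\theta_i)$ divides $p(T)$. Therefore $\prod_ip(\theta_i)$, which is the norm of $p(T)$ from $\Lambda[T]/(q)$ to $\Lambda$, lies in $\mathfrak a$. So does its multiple $\gamma^k(\theta^{j-n-1}p)$, which proves the claim.

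It remains to pass from the values of $c_j$ to its coefficients. Let $Z(S)$ be the set of $z\in V_S^+$ such that $\gamma^k(z)=0$ in $\W_S$ for all $k\geq1$. This is an $S$-submodule, functorial in $S$. Suppose $z(t)=\sum_{i=0}^dz_it^i$ lies in $Z(S[t])$. Let $S'$ be obtained from $S[t_0,\ldots,t_d]$ by inverting the Vandermonde determinant. Each $z_i$ is an $S'$-linear combination of the $z(t_l)$, so $z_i\in Z(S')$. Since $S'$ is faithfully flat over $S$, we get $z_i\in Z(S)$. By induction on the number of variables, all coefficients of $c_j$ lie in $Z(R)$.
\end{proof}

Now let $\delta_1,\ldots,\delta_k$ be determinants on $V$ of degrees $n_1,\ldots,n_k$, with series $\Psi_1,\ldots,\Psi_k$, and let $\delta=\prod\delta_i$ and $n=\sum n_i$. The ring homomorphism $\exp(x)\mapsto\exp(x)\otimes\cdots\otimes\exp(x)$ sends $\Psi$ to $\Psi_1\otimes\cdots\otimes\Psi_k$. It therefore induces a graded map
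\[
\mu\colon\W(V,\delta)\longrightarrow\W(V,\delta_1)\otimes\cdots\otimes\W(V,\delta_k)
\]
that commutes with $E$ and $F$. Its degree one part is $\mu_1\colon V^+/C(\delta)\to\bigoplus_iV^+/C(\delta_i)$.

\begin{theorem}[Product formula]\label{thm:product}
The map $\mu$ is surjective if and only if $\mu_1$ is. In that case, its kernel is the ideal generated by the $\gamma^j(z)$ with $j\geq1$ and $z\in\bigcap_iC(\delta_i)$. In particular, $\mu$ is an isomorphism if and only if $\mu_1$ is.
\end{theorem}
\begin{proof}
Suppose $\mu_1$ is surjective, and put $P_i=V^+/C(\delta_i)$. Let $\W'$ be the quotient of $\W(V,\delta)$ by the ideal in the statement. It is a quotient of $\Gamma(\bigoplus P_i)=\bigotimes\Gamma(P_i)$. Let $\overline\Psi_i$ be the image of $\Psi_i$ in $\Gamma(P_i)$. By Proposition \ref{prop:divided}, $\bigotimes\W(V,\delta_i)$ is the quotient of $\bigotimes\Gamma(P_i)$ by the coefficients of the $(\overline\Psi_i)_{[j]}$ with $j>n_i$. So $\mu$ induces a surjection $\W'\to\bigotimes\W(V,\delta_i)$, and we must show that these laws vanish in $\W'$.

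By Proposition \ref{prop:divided}, the element $\Psi_i(x,y)=F(y)\exp(x)$ of $\W(V,\delta_i)_S$ depends on $x$ only through its class in $(P_i)_S$. Taking components in degrees $0$ and $1$, the same is true of $\delta_i(x,y)$ and of the class of $x^y$ in $(P_i)_S$, and hence of $\overline\Psi_i(x,y)$. The image of $\Psi(x,y)$ in $\bigotimes\Gamma(P_i)$ is $\prod_i\overline\Psi_i(x,y)$. Since $\mu_1$ is surjective, the classes of $x$ in the $(P_i)_S$ can be chosen and scaled independently. It follows that, for all $x_1,\ldots,x_k\in V_S^+$,
\begin{equation}\label{eq:separate}
\prod_i(\overline\Psi_i)_{[j_i]}(x_i,y)=0\quad\text{in }\W'_S\qquad\text{whenever }\sum j_i>n.
\end{equation}

Fix $l$ and $j>n_l$, and elements $x,y$. After a faithfully flat extension of $S$, choose $x_0,y_0$ such that $\delta_{[n]}(x_0,y_0)=\prod_i(\delta_i)_{[n_i]}(x_0,y_0)$ is a unit. Apply \eqref{eq:separate} over $S[\lambda]$, with $y+\lambda y_0$ in place of $y$, with $(x_l,j_l)=(x,j)$, and with $(x_i,j_i)=(x_0,n_i)$ for $i\neq l$. For $i\neq l$, the $i$-th factor is a polynomial in $\lambda$ whose leading coefficient is the unit $(\delta_i)_{[n_i]}(x_0,y_0)$. These factors are not zero divisors in $\W'_S[\lambda]$, so $(\overline\Psi_l)_{[j]}(x,y+\lambda y_0)=0$. Setting $\lambda=0$ proves the description of the kernel.

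If $\mu_1$ is bijective, then $\bigcap C(\delta_i)=C(\delta)$, and the kernel is zero by Proposition \ref{prop:divided}. The converse implications hold because $\mu$ is graded.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\delta_i$ be a determinant on $V_i$ for $1\leq i\leq k$, and regard each as a determinant on $V=\prod V_i$. Then $\mu_1$ is bijective and $\W(V,\prod\delta_i)\simeq\bigotimes\W(V_i,\delta_i)$.
\end{corollary}
\begin{proof}
Write $c_{l,j}$ for the Cayley--Hamilton laws of $(V_l,\delta_l)$. Separating multidegrees, we see that $C(\prod\delta_i)$ is spanned by the coefficients of the laws
\[
c_{l,j}(x_l,y_l)\prod_{i\neq l}(\delta_i)_{[j_i]}(x_i,y_i),\qquad j_i\leq n_i,\quad j+\sum_{i\neq l}j_i>n.
\]
These conditions force $j>n_l$. Every $j>n_l$ occurs with $j_i=n_i$, and the coefficients of $(\delta_i)_{[n_i]}$ generate the unit ideal. So $C(\prod\delta_i)=\bigoplus C(V_i,\delta_i)$. Replacing all but one of the $\delta_i$ by the determinant $1$ of degree $0$ gives $C(V,\delta_l)=C(V_l,\delta_l)\oplus\bigoplus_{i\neq l}V_i^+$. Hence $\mu_1$ is bijective, and $\W(V,\delta_l)=\W(V_l,\delta_l)$ by Proposition \ref{prop:divided}. Now apply Theorem \ref{thm:product}.
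\end{proof}

\section{Galois closures of associative algebras}\label{sec:assoc}

\subsection{Galois closures as weight spaces}
Let $A$ be an associative unital $R$-algebra with a determinant $D$ of degree $n\geq1$. Write $D(T-a)=\sum_j(-1)^js_j(a)T^{n-j}$ and $\chi(a)=\sum_j(-1)^js_j(a)a^{n-j}$. Let $X\subset A$ be the span of the coefficients of $\chi$, so that $\CH(D)=AXA$. Conjugating $a$ by $1+\varepsilon b$, where $\varepsilon^2=0$, shows that $[b,X]\subset X$. Hence $\CH(D)=AX$.

Let $a^{(i)}\in A^{\otimes n}$ denote $a$ placed in the $i$-th factor, and let $e_j(a)$ be the $j$-th elementary symmetric function of the $a^{(i)}$. Substituting $T-a$ in the defining relation shows that $e_j(a)-s_j(a)$ vanishes in $G(A,D)$. For a degree $n$ algebra, these elements generate the ideal used in \cite{HS}. Conversely, the base change theorem of \cite[\S2.3]{HS} shows that the law $a^{\otimes n}-D(a)$ vanishes modulo that ideal. So the two definitions agree.

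The identity $\sum_j(-1)^j(a^{(i)})^{n-j}e_j(a)=0$ shows that $\chi(a)^{(i)}$ kills the generator of $G(A,D)$. Since $AX$ is a two-sided ideal, we obtain
\begin{equation}\label{eq:CHkills}
b^{(i)}G(A,D)=0\qquad\text{for all }b\in\CH(D).
\end{equation}

Fix $m\geq2$. Let $V^+$ and $V^-$ be the columns and rows of length $m-1$ over $A$, with $Q_xy=xyx$ and $Q_yx=yxy$. Then $x^y=x(1-yx)^{-1}$, and $\delta(x,y)=D(1-yx)$ is a determinant of degree $n$. We write $\W(A,D;m)$ for its Hermitian representation. Here $c_j(x,y)=x(yx)^{j-n-1}\chi(yx)$, so $C(\delta)\subset\CH(D)^{m-1}$. Let $x$ have the single nonzero entry $u=1+\varepsilon b$, and let $y$ have $au^{-1}$ in the same position. Then $c_{n+1}(x,y)$ has the entry $u\chi(a)$. Therefore
\begin{equation}\label{eq:CisCH}
C(\delta)=\CH(D)^{m-1}.
\end{equation}
By Proposition \ref{prop:divided}, $\exp(x)$ and $F(y)\exp(x)$ depend only on $x$ modulo $\CH(D)$. In particular, $D$ factors through $\overline A=A/\CH(D)$.

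Let $\mathcal N$ be the quotient of $\Gamma^n(A^m)$ by the coefficients of the law $\gamma^n(\xi b)-D(b)\gamma^n(\xi)$, where $\xi\in A^m$ and $b\in A$. The multiplicative monoid $\Mat_m(A)$ acts on $\mathcal N$. For $\xi=(a,x)\in A\oplus A^{m-1}$, we write $[\xi]=[a,x]$ for the class of $\gamma^n(\xi)$.

\begin{theorem}\label{thm:compare}
There is an isomorphism $\alpha\colon\W(A,D;m)\to\mathcal N$ with $\alpha(\exp x)=[1,x]$. It identifies $E(z)$ and $F(y)$ with the actions of $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-y\\0&1\end{smallmatrix}\right)$.
\end{theorem}
\begin{proof}
Define $\alpha$ on $\Gamma(V^+)$ by the stated formula. Then
\[
\alpha\bigl(\exp(z)\Psi(x,y)\bigr)=D(1-yx)\,[1,z+x(1-yx)^{-1}]=[1-yx,\,z(1-yx)+x].
\]
This has degree at most $n$ in $x$, so $\alpha$ descends to $\W$. The assertion about $E$ and $F$ also follows.

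In the cokernel of $\alpha$, we have $[a,x]=D(a)[1,xa^{-1}]=0$ for invertible $a$. Take $a=1+\lambda(b-1)$ over $S[\lambda]/(\lambda^{n+1})$. As $[1+\lambda(b-1),x]$ is a polynomial in $\lambda$ of degree at most $n$, it vanishes identically. Setting $\lambda=1$ shows that $\alpha$ is surjective.

We now construct a left inverse. By the Cayley--Hamilton relation, there is a law $a\mapsto a^\sharp$ with $aa^\sharp=a^\sharp a=D(a)$ in $\overline A$. When $D(a)$ is a unit, we can thus define
\[
\beta(a,x)=D(a)\exp(xa^{-1})\in\W_S,
\]
with the inverse taken in $\overline A_S$. Let $y=(1,0,\ldots,0)$, and let $x_1$ be the first entry of $x$. The formal identity $F(y)\exp(x)=D(1-x_1)\exp(x(1-x_1)^{-1})$ becomes an identity of polynomial laws after multiplication by $D(1-x_1)^n$. So it holds whenever $D(1-x_1)$ is a unit. Replacing $x$ by $x(a+x_1)^{-1}$, we find
\begin{equation}\label{eq:charts}
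\beta(a,x)=F(y)\,\beta(a+x_1,x)\qquad\text{if $D(a)$ and $D(a+x_1)$ are units.}
\end{equation}

Given any $(a,x)\in A_S^m$, let $\xi(s,t)$ be obtained by adding $s$ to $a$ and $t-s$ to $x_1$. The polynomials $p(s)=D(a+s)$ and $q(t)=D(a+x_1+t)$ are monic. By \eqref{eq:charts}, the element $\beta(\xi(s,t))$ lies in both $\W_S[s,t][1/p]$ and $\W_S[s,t][1/q]$. Multiplication by $q$ is injective on each $\W_S[s,t]/(p^r)$, so this element lies in $\W_S[s,t]$. Evaluating at $s=t=0$ extends $\beta$ to a polynomial law $A^m\to\W$.

The identity $\beta(\xi b)=D(b)\beta(\xi)$ holds when $D(a)$ and $D(b)$ are units. It follows in general on replacing $a,b$ by $a+s,b+s$, inverting two monic polynomials, and then setting $s=0$. In particular, $\beta$ is homogeneous of degree $n$. It induces a map $\mathcal N\to\W$ that sends $[1,x]$ to $\exp(x)$, as required.
\end{proof}

The decomposition $\Gamma^n(A^m)=\bigoplus\Gamma^{j_1}(A)\otimes\cdots\otimes\Gamma^{j_m}(A)$ gives a grading of $\mathcal N$ by \emph{weights} $(j_1,\ldots,j_m)$.

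\begin{corollary}\label{cor:weight}
If $m\geq n$, the part of $\W(A,D;m)$ of weight $(1,\ldots,1,0,\ldots,0)$ is $G(A,D)$. If $n!$ is invertible in $R$, then for all $m\geq2$,
\[
\W(A,D;m)\simeq\HH_{A,m}:=\bigl(G(A,D)\otimes(R^m)^{\otimes n}\bigr)^{S_n}.
\]
\end{corollary}
\begin{proof}
In the given weight, the defining relation of $\mathcal N$ reads $(\xi_1\otimes\cdots\otimes\xi_n)(b^{\otimes n}-D(b))$. For the second claim, $G(A,D)$ is the cokernel of the $S_n$-equivariant map $A^{\otimes n}\otimes\Gamma^n(A)\to A^{\otimes n}$ given by this relation. Tensor with $(R^m)^{\otimes n}$ and take $S_n$-invariants. This operation is exact and turns $A^{\otimes n}$ into $\Gamma^n(A^m)$, so it yields the presentation of $\mathcal N$.
\end{proof}

\begin{example}\label{ex:failure}
For general $R$, the modules $\HH_{A,m}$ do not satisfy the product formula stated in \cite[\S4.2]{HS}. Let $R=\mathbb F_2[u,v]/(u,v)^2$, with maximal ideal $\mathfrak m$, and let $A=R[x]/(x^2-ux)$ with its norm. By \cite[\S3.2]{HS}, the Galois closure is $A$, with $S_2$ acting by $x\mapsto x+u$. So $\HH_{A,1}=R\oplus\mathfrak mx$, and $\HH_{A,1}\otimes\HH_{A,1}$ has length $11$. But
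\[
\HH_{A\times A,1}=(A\otimes A)^{S_2\times S_2}\simeq R\oplus\mathfrak m^{\oplus3}
\]
has length $9$. For general $m$, the module $A\otimes(R^m)^{\otimes2}$ is the sum of $A^m$ and a free $R[S_2]$-module, so the two lengths differ by $2m^2$.
\end{example}

\subsection{The product formula for Galois closures}
Let $D=D_1\cdots D_k$, where $D_i$ is a determinant on $A$ of degree $n_i\geq1$. Under Theorem \ref{thm:compare}, the map $\mu$ becomes $[\xi]\mapsto[\xi]\otimes\cdots\otimes[\xi]$. For $m=n$, its part of weight $(1,\ldots,1)$ is the map
\[
\Phi\colon G(A,D)\longrightarrow\bigoplus_TG(A,D_1)\otimes\cdots\otimes G(A,D_k)
\]
of the introduction. Here $T=(T_1,\ldots,T_k)$ runs over the ordered partitions of $\{1,\ldots,n\}$ with $|T_i|=n_i$. In the summand indexed by $T$, the factors of $A^{\otimes n}$ in $T_i$ act on $G(A,D_i)$. This summand has a canonical generator $1_T$, and $\Phi(1)=\sum_T1_T$.

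Over an algebraically closed field, every determinant is the determinant of a unique semisimple module \cite[Theorem 2.12]{Ch}.

\begin{theorem}[Product formula for Galois closures]\label{thm:galois}
Consider the following conditions.
\begin{enumerate}
\item The map $A/\CH(D)\to\prod_iA/\CH(D_i)$ is bijective.
\item The map $\W(A,D;m)\to\bigotimes_i\W(A,D_i;m)$ is bijective for one, or equivalently every, $m\geq2$.
\item The map $\Phi$ is bijective.
\item For each map from $R$ to an algebraically closed field $K$, the semisimple $A_K$-modules $M_i$ with determinants $D_i$ satisfy $\Hom(M_i,M_j)=\Ext^1(M_i,M_j)=0$ for $i\neq j$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $A$ is a finitely generated $R$-algebra, all four are equivalent.
\end{theorem}
\begin{proof}
Theorem \ref{thm:product} and \eqref{eq:CisCH} give $(1)\Leftrightarrow(2)$, and Corollary \ref{cor:weight} gives $(2)\Rightarrow(3)$.

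Assume (3). Since $\Phi$ commutes with base change, we may take $R=K$. For an $A$-module $M$ of dimension $d$, let $\omega_M\in M^{\otimes d}$ be the antisymmetrization of a basis. It satisfies $a^{\otimes d}\omega_M=\det_M(a)\omega_M$.

Suppose that $M_1=L\oplus M_1'$ and $M_2=L\oplus M_2'$ with $\dim L=d>0$, and put $M_i'=M_i$ for $i>2$. For $1\leq r\leq d+1$, let $\Omega_r\in L^{\otimes2d}$ have one copy of $\omega_L$ in the positions $\{1,\ldots,d+1\}\setminus\{r\}$ and another in the positions $r,d+2,\ldots,2d$. Cramer's rule gives $\sum_r(-1)^r\Omega_r=0$. Assign the first copy to $D_1$, the second to $D_2$, and $\omega_{M_i'}$ to $D_i$. Then $\Omega_r\otimes\bigotimes_i\omega_{M_i'}$ is the image of a generator $1_{T(r)}$ under an $A^{\otimes n}$-linear map, and the partitions $T(r)$ are distinct. The alternating sum of these $d+1$ maps is a nonzero map on the target of $\Phi$ that kills $\Phi(1)$. This contradicts surjectivity. So the $M_i$ have no common constituents.

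Next suppose that $0\to L\to Y\to L'\to0$ is not split, where $L$ and $L'$ are simple summands of $M_1$ and $M_2$. Let $M$ be obtained from $\bigoplus M_i$ by replacing $L\oplus L'$ with $Y$, and let $B$ be the image of $A$ in $\End(M)$. The $D_i$ factor through $B$. Tensoring $\Phi$ with $B^{\otimes n}$ over $A^{\otimes n}$ gives the corresponding map for $B$, so we may assume $A=B$.

Choose an idempotent $e\in B$ acting as $1$ on $M_1$ and as $0$ on the other $M_i$. The Cayley--Hamilton relations for $e$ give $1-e\in\CH(D_1)$ and $e\in\CH(D_i)$ for $i\neq1$. There is a nonzero $b\in eB(1-e)$, since otherwise $(1-e)Y$ would be a submodule complementary to $L$. This $b$ lies in every $\CH(D_i)$, so $b^{(1)}$ kills the target of $\Phi$ by \eqref{eq:CHkills}. However, $1\mapsto\omega_M$ defines a map $G(B,D)\to M^{\otimes n}$, and $b^{(1)}\omega_M\neq0$. This contradicts injectivity and proves (4).

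Finally, assume (4), with $A$ finitely generated. Each $D_i$ factors through $A/\CH(D_i)$, and $\CH(D)\subset\CH(D_i)$. Replacing $A$ by $A/\CH(D)$ changes neither side of (1) and preserves (4). Now every element of $A$ satisfies a monic polynomial of degree $n$. By Shirshov's theorem, a finitely generated algebra with this property is a finite $R$-module \cite[\S4.2]{Row}.

The map in (1) commutes with base change, so we may check it after localization and faithfully flat extension. We thus assume that $R$ is henselian local with algebraically closed residue field $K$ \cite[Tag 03C3]{St}. An element of $A_K$ that kills $\bigoplus M_i$ has characteristic polynomial $T^n$, so it is nilpotent. Hence the annihilator of $\bigoplus M_i$ is the radical $\mathfrak r$ of $A_K$. As the $M_i$ have no common constituents, there are orthogonal central idempotents of $A_K/\mathfrak r$ that act as the projections onto the $M_i$. Since $R$ is henselian, they lift to orthogonal idempotents $\varepsilon_i\in A$ with sum $1$.

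The vanishing of $\Ext^1$ gives $\varepsilon_i(\mathfrak r/\mathfrak r^2)\varepsilon_j=0$ for $i\neq j$. So the subalgebra $\bigoplus_i\varepsilon_iA_K\varepsilon_i$ surjects onto $A_K/\mathfrak r^2$, and therefore equals $A_K$. Nakayama's lemma now gives $\varepsilon_iA\varepsilon_j=0$ for $i\neq j$, that is, $A=\prod_i\varepsilon_iA$. The element $D_i(\varepsilon_i)$ is an idempotent of $R$ with residue $1$, so it equals $1$. Thus $D_i$ factors through $\varepsilon_iA$, and (1) follows from Corollary \ref{cor:product} and \eqref{eq:CisCH}.
\end{proof}

\begin{example}
Let $A=R\langle x,y\rangle/(xy-qyx)$ with $q\in R$, and let $D_i$ be the character $x\mapsto a_i$, $y\mapsto0$. Over a field, two distinct such characters have a nontrivial extension exactly when $a_i=qa_j$ or $a_j=qa_i$. So the product formula $G(A,\prod D_i)\simeq R^{k!}$ holds if and only if $a_i-a_j$ and $a_i-qa_j$ are units for all $i\neq j$.
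\end{example}

\begin{remark}
Finite generation cannot be dropped from $(4)\Rightarrow(1)$, as the ring $\left(\begin{smallmatrix}\ZZ&\QQ/\ZZ\\0&\ZZ\end{smallmatrix}\right)$ with its two diagonal characters shows. By Corollary \ref{cor:weight}, it can be dropped from $(3)\Rightarrow(1)$ when $n!$ is invertible.
\end{remark}

\section{Examples of Hermitian representations}\label{sec:examples}

\subsection{Cubic Jordan algebras}
Let $J$ be a cubic Jordan algebra over $R$, with norm $N$, adjoint $x^\sharp$, its polarization $x\times y$, and bilinear trace $T$; see \cite[Chapter VI]{GPR}. On the Jordan pair $(J,J)$, put
\[
\delta(x,y)=1-T(x,y)+T(x^\sharp,y^\sharp)-N(x)N(y).
\]

\begin{proposition}
The law $\delta$ is a determinant of degree $3$, and there is an isomorphism $\W\simeq R\oplus J\oplus J\oplus R$ sending $\exp(x)$ to $(1,x,x^\sharp,N(x))$.
\end{proposition}
\begin{proof}
An identity of polynomial laws in $x$ can be checked for invertible $x$: replace $x$ by $x+\lambda$ and invert the monic polynomial $N(x+\lambda)$. For invertible $x$, we have $\delta(x,y)=N(x)N(x^{-1}-y)$ and $x^y=(x^{-1}-y)^{-1}$. These give the first identity in \eqref{eq:cocycle}, and the second follows by symmetry. Also $\delta_{[3]}(1,1)=-1$, so $\delta$ is a determinant. The same formulas give
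\[
\delta(x,y)x^y=N(x)(x^{-1}-y)^\sharp=x-x^\sharp\times y+N(x)y^\sharp.
\]
Hence $C(\delta)=0$ and $\W_1=J$.

Formally, $F(1)\exp(x)=N(1-x)\exp((1-x)^{-1}-1)$. After clearing denominators, we see that this holds whenever $1-x$ is invertible. So the automorphism $\sigma=E(1)F(1)E(1)$ satisfies $\sigma\exp(x)=-N(x)\exp(-x^{-1})$ for invertible $x$. Comparing degrees in $x$ gives
\[
\sigma\gamma^j(x)=(-1)^jN(x)\gamma^{3-j}(x^{-1}).
\]
Thus $\sigma$ maps each $\W_j$ into $\W_{3-j}$, necessarily bijectively. Finally, $\sigma\gamma^2(x)=x^\sharp$ and $\sigma\gamma^3(x)=-N(x)$.
\end{proof}

In particular, an Albert algebra over any ring gives a module of rank $56$.

\subsection{Weyl modules}
Let $\mathbf G$ be a split, simply connected, almost simple group over $\ZZ$. Let $P^\pm=LU^\pm$ be opposite proper parabolic subgroups with abelian unipotent radicals. Then $U^\pm$ is the vector group of $V^\pm=\Lie U^\pm$, and we write $e^x\in U^+$ and $e^y\in U^-$ for its points. By Loos \cite[\S4]{Lo2}, $V$ has a Jordan pair structure for which $(x,y)$ is quasi-invertible exactly when $e^ye^x\in U^+P^-$, and in that case
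\begin{equation}\label{eq:gauss}
e^ye^x=e^{x^y}h(x,y)e^{y^x},\qquad h(x,y)\in L.
\end{equation}
Let $\Delta$ be a Weyl module over $\ZZ$ whose lowest weight line $\ZZ v$ is stable under $P^-$. As $P^\pm$ vary, the highest weights that occur are the multiples of the cominuscule fundamental weights. The module $\Delta=\Dist(U^+)v$ is a graded quotient of $\Dist(U^+)=\Gamma(V^+)$; let $n$ be its top degree. Let $v^*$ be the weight functional dual to $v$, and put $\delta(x,y)=v^*(e^ye^xv)$.

\begin{theorem}\label{thm:weyl}
The law $\delta$ is a determinant of degree $n$. For every ring $R$, we have $\W(V_R,\delta)\simeq\Delta_R$, with $E(x)$ and $F(y)$ acting as $e^x$ and $e^y$.
\end{theorem}
\begin{proof}
By \eqref{eq:gauss}, we have $e^ye^xv=\delta(x,y)e^{x^y}v$ and $v^*e^ye^z=\delta(z,y)v^*e^{y^z}$. These imply \eqref{eq:cocycle}. Over any field $K$, the degree $n$ part of $\Delta_K$ is $P^+$-stable and contains a highest weight vector. It therefore generates $\Delta_K$ under $\Dist(U^-)$, so $\delta_{[n]}\neq0$ over $K$. Hence $\delta$ is a determinant of degree $n$.

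The surjection $\Gamma(V^+)\to\Delta$ sends $\exp(z)\Psi(x,y)$ to $e^ze^ye^xv$, which has degree at most $n$ in $x$. So it induces an equivariant surjection $\W\to\Delta$. As $\W$ is finitely generated and $\Delta$ is free, Theorem \ref{thm:basechange} reduces us to proving $\dim\W_K\leq\dim\Delta_K$ for algebraically closed $K$.

Let $\psi$ be the character of $P^-$ on $v$. A functional $\ell$ on $\W_K$ is determined by the function $\phi(e^xp)=\psi(p)\ell(\exp x)$ on $U^+P^-$. For $y\in V_K^-$, equation \eqref{eq:gauss} gives $\phi(e^ye^x)=\ell(F(y)\exp x)$, which is a polynomial in $x$. So $\phi$ is regular on every translate $e^yU^+P^-$.

These translates cover $\mathbf G_K$. Indeed, the complement of their union in $\mathbf G_K/P^-$ is closed and $P^-$-stable. It misses the base point, which is the only fixed point of a Borel subgroup of $P^-$, so it is empty. Thus $\phi$ is a regular function on $\mathbf G_K$ with $\phi(gp)=\psi(p)\phi(g)$. Such functions form the dual of the Weyl module $\Delta_K$ \cite[II.2.13, II.8.3]{Ja}, which gives the inequality.
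\end{proof}

\subsection{Vinberg representations}
We now work over $\CC$. Let $e(x)$ and $f(y)$ be the linear parts of $E(x)$ and $F(y)$. Call a faithful irreducible finite-dimensional representation of a semisimple Lie algebra $\mathfrak l$ \emph{Hermitian} if it is isomorphic to some $\W(V,\delta)$, with $\mathfrak l$ the Lie algebra generated by $e(V^+)$ and $f(V^-)$.

\begin{proposition}\label{prop:criterion}
Such a representation is Hermitian if and only if its highest weight restricts to a multiple of a cominuscule fundamental weight on each simple factor of $\mathfrak l$.
\end{proposition}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:weyl} and Corollary \ref{cor:product}. Conversely, \eqref{eq:commute} shows that $[f(w),e(z)]$ is the bilinear part of $H(z,w)$. It normalizes $e(V^+)$ and $f(V^-)$, by (J2) and Lemma \ref{l:invariance}. So $\mathfrak l$ is graded in degrees $-1,0,1$. The line $\W_0$ is stable under the parabolic subalgebra $\mathfrak l_{-1}\oplus\mathfrak l_0$, whose nilradical is abelian. This gives the stated condition.
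\end{proof}

Consider the $\ZZ/d$-gradings $\mathfrak g=\bigoplus\mathfrak g_i$ with $d\geq2$ and $\mathfrak g_0$ semisimple, and the representations of $\mathfrak g_0$ on $\mathfrak g_1$ studied by Vinberg \cite{Vi}. By Kac's classification \cite[Chapter 8]{Ka}, they are indexed by single nodes of affine diagrams, up to symmetry, and the highest weight can be read from the edges at the node. The exceptional types
\[
G_2^{(1)},\quad F_4^{(1)},\quad E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},\quad E_6^{(2)},\quad D_4^{(3)}
\]
contribute $2,4,2,4,8,5,3$ cases respectively, for a total of $28$. Ten appear in the table of \cite[\S4.4]{HS}, and all ten satisfy Proposition \ref{prop:criterion}. So do the fourteen below. We write $M_{p,q}$, $\Sym_p$, and $\Alt_p$ for the pairs of rectangular, symmetric, and alternating matrices, with the determinant given by the fundamental weight. A superscript $[2]$ means that this determinant is squared.
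\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
&\text{type}&d&\text{group}&\text{representation}&V\\ \hline
1.&G_2^{(1)}&3&\SL_3&3&M_{1,2}\\
2.&F_4^{(1)}&2&\SL_2\times\Sp_6&2\otimes\wedge^3_0(6)&M_{1,1}\times\Sym_3\\
3.&F_4^{(1)}&4&\SL_2\times\SL_4&2\otimes4&M_{1,1}\times M_{1,3}\\
4.&E_7^{(1)}&2&\SL_2\times\Spin_{12}&2\otimes32&M_{1,1}\times\Alt_6\\
5.&E_7^{(1)}&4&\SL_2\times\SL_4\times\SL_4&2\otimes4\otimes4&M_{1,1}\times M_{1,3}\times M_{1,3}\\
6.&E_8^{(1)}&2&\Spin_{16}&128&\Alt_8\\
7.&E_8^{(1)}&4&\SL_4\times\Spin_{10}&4\otimes16&M_{1,3}\times\Alt_5\\
8.&E_8^{(1)}&4&\SL_2\times\SL_8&2\otimes\wedge^2(8)&M_{1,1}\times M_{2,6}\\
9.&E_8^{(1)}&5&\SL_5\times\SL_5&5\otimes\wedge^2(5)&M_{1,4}\times M_{2,3}\\
10.&E_8^{(1)}&6&\SL_2\times\SL_3\times\SL_6&2\otimes3\otimes6&M_{1,1}\times M_{1,2}\times M_{1,5}\\
11.&E_6^{(2)}&2&\Sp_8&\wedge^4_0(8)&\Sym_4\\
12.&E_6^{(2)}&4&\SL_2\times\SL_4&2\otimes\Sym^2(4)&M_{1,1}\times M_{1,3}^{[2]}\\
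13.&E_6^{(2)}&6&\SL_3\times\SL_3&3\otimes3&M_{1,2}\times M_{1,2}\\
14.&D_4^{(3)}&6&\SL_2\times\SL_2&2\otimes2&M_{1,1}\times M_{1,1}
\end{array}
\]
Rows 2, 4, 6, and 11 come from unital Jordan algebras of degree $4$. The four remaining cases are $\Spin_9$ on $16$, $F_4$ on $26$, $\SL_2\times\Spin_7$ on $2\otimes8$, and $G_2$ on $7$. They are not Hermitian, since $F_4$ and $G_2$ have no cominuscule weight and the spin weights of $B_3$ and $B_4$ are not cominuscule.

\section{Galois closures of non-associative algebras}\label{sec:nogo}

Part of the Galois closure can be recovered from $\W$ for Jordan algebras.

\begin{remark}
Let $R$ be a $\QQ$-algebra and $J$ a unital Jordan algebra, with a determinant on $(J,J)$ such that $\delta(t,1)=(1-t)^n$ for scalars $t$. By \eqref{eq:commute}, the commutator $[f(1),e(1)]$ acts on $\W_j$ by $2j-n$. So $\W$ is an $\mathfrak{sl}_2$-module. Put $U=\QQ^2$ and $G'(J)=\Hom_{\mathfrak{sl}_2}(U^{\otimes n},\W)$. Schur--Weyl duality gives $\W\simeq(G'(J)\otimes U^{\otimes n})^{S_n}$. The $S_n$-module $G'(J)$ commutes with base change. If $J$ comes from an associative algebra, Corollary \ref{cor:weight} identifies $G'(J)$ with the part of the Galois closure indexed by partitions with at most two rows.
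\end{remark}

We now show that the full Galois closure does not extend. Let $k$ be a field of characteristic zero. Let $\mathcal C$ be the class of cubic Jordan algebras, or the class of cubic alternative algebras, that are free of finite rank over a commutative $k$-algebra. A cubic alternative algebra is a unital alternative algebra with a multiplicative cubic form satisfying the Cayley--Hamilton identity.

Let $B$ be the Jordan algebra of symmetric $2\times2$ matrices over $k$ in the first case, and the split octonions in the second. Write $B=k\oplus Z$, with $Z$ the elements of trace zero. Then $k\times B$ lies in $\mathcal C$; let $p$ and $q$ be its projections to $k$ and $B$.

\begin{theorem}\label{thm:nogo}
Suppose that each $A$ in $\mathcal C$ is assigned a quotient module $G(A)=A^{\otimes3}/I(A)$, and that $G(B)$ is a quotient of $B\otimes B$. Assume the following.
\begin{enumerate}
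\item The quotients $G(A)$ are compatible with isomorphisms and base change.
\item If $A$ is associative with multiplicative norm $N$, then $G(A)=G(A,N)$.
\item The maps occurring in the product formula for $k\times B$ are well defined. That is, for each $\sigma\in S_3$, the map
\[
\phi_\sigma\colon(k\times B)^{\otimes3}\to G(B),\qquad a_1\otimes a_2\otimes a_3\mapsto p(a_{\sigma(3)})\,[q(a_{\sigma(1)})\otimes q(a_{\sigma(2)})],
\]
kills $I(k\times B)$.
\end{enumerate}
Then $[z\otimes1]=0$ in $G(B)$ for all $z\in Z$. In particular, the map $B\to G(B)$, $b\mapsto[b\otimes1]$, is not injective.
\end{theorem}

The algebras in (2) are degree $3$ algebras in the sense of \cite{HS}, by Procesi's embedding theorem \cite{Pr} and the Reynolds operator. For associative quadratic algebras, the map $B\to G(B)$ is an isomorphism \cite[\S3.2]{HS}.

\begin{proof}
We degenerate $k\times B$ to an associative algebra and lift the relations that hold there. For $u,v\in Z$, write $uv=\langle u,v\rangle+u*v$ with $\langle u,v\rangle\in k$ and $u*v\in Z$. Let $R'=k[s^{\pm1},\tau^{\pm1}]$, and let $R=k[s,t,\tau]\subset R'$, where $t=\tau^2/s$. Let $A\subset(k\times B)\otimes R'$ be the free $R$-module spanned by $1$, by $\eta=(s,0)$, and by the elements $\tilde u=(0,\tau u)$ with $u\in Z$. We have
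\[
\eta^2=s\eta,\qquad\eta\tilde u=\tilde u\eta=0,\qquad\tilde u\tilde v=t\langle u,v\rangle(s-\eta)+\tau\,\widetilde{u*v},
\]
and the norm is $N(\lambda+\nu\eta+\tilde u)=(\lambda+\nu s)(\lambda^2-\tau^2\langle u,u\rangle)$. So $A$ lies in $\mathcal C$, and it specializes to $k\times B$ at $s=\tau=1$.

Associators in $B$ lie in $Z$, so the associator of $\tilde u,\tilde v,\tilde w$ is $\tau^2\tilde z$, where $z$ is the associator of $u,v,w$. Associators involving $1$ or $\eta$ vanish. Hence $A/\tau^2A$ is associative. Its norm is a product of three characters, so (2) applies to it.

Grade $R$ and $A$ by the degrees in $s$ and $\tau$. Then $s,\eta$ have degree $(1,0)$, the elements $\tau,\tilde u$ have degree $(0,1)$, and $t$ has degree $(-1,2)$. The corresponding action of $(k^\times)^2$ is by semilinear automorphisms of $A$. By (1) it preserves $I(A)$, so $I(A)$ is graded.

For $u,v,w\in Z$, consider
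\[
r_1=\tilde u^{(1)}+\tilde u^{(2)}+\tilde u^{(3)},\qquad r_2=(\tilde v\otimes1\otimes1)r_1,\qquad r_3=(\tilde v\otimes\tilde w\otimes1)r_1.
\]
Since $\tilde u$ has trace zero, these vanish in $G(A/\tau^2A)$. By (1), we have $r_j-\tau^2r_j'\in I(A)$ for some $r_j'\in A^{\otimes3}$, which we may take homogeneous of degree $(0,j-2)$. A monomial of this degree cannot involve $t$, and hence cannot involve $s$ or $\eta$. So $r_1'=0$, the element $r_2'$ is a multiple of $1\otimes1\otimes1$, and $r_3'$ is a sum of tensors with at least two factors equal to $1$.

Now specialize to $s=\tau=1$, and write $a\wedge b=[a\otimes b]-[b\otimes a]\in G(B)$. Applying $\phi_{\mathrm{id}}$ to $r_1$ gives
\begin{equation}\label{eq:trace}
[u\otimes1]+[1\otimes u]=0.
\end{equation}
The map $\phi_{\mathrm{id}}-\phi_{(12)}$ kills $r_2'$, so applying it to $r_2$ gives $vu\wedge1+v\wedge u=0$. It follows that $a\wedge b=a\bar b\wedge1$ for all $a,b\in B$, where the bar is the standard involution. The map $\sum_\sigma\sgn(\sigma)\phi_\sigma$ kills $r_3'$, so applying it to $r_3$ gives
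\[
0=vu\wedge w+v\wedge wu=\bigl(v(uw)-(vu)w\bigr)\wedge1.
\]
In both cases the associators span $Z$. Thus $z\wedge1=0$ for all $z\in Z$, and \eqref{eq:trace} gives $2[z\otimes1]=0$.
\end{proof}

Theorem \ref{thm:product} decides the product formula for Hermitian representations with no finiteness hypothesis. For Galois closures, our necessity result assumes that $A$ is finitely generated or that $n!$ is invertible. We have not settled the remaining case.

\begin{question}
Does $(3)\Rightarrow(1)$ in Theorem \ref{thm:galois} hold for every associative algebra over every ring?
\end{question}

\end{document}
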